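\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\FF}{\mathcal F}\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathbb G}\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_l}\newcommand{\bg}{\mathbf g}
\newcommand{\pp}{\mathfrak p}\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}\newcommand{\ran}{\rangle}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\grad}{\operatorname{grad}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rems}{Remarks}

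\title{Generalized character sums associated to prehomogeneous vector spaces without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note concerns the finite field form of Sato's functional equation \cite{S}. Kazhdan and Polishchuk \cite{KP} proved it, with a twist by any equivariant local system, for one relative invariant of a regular separable prehomogeneous space of a reductive group. We drop the assumptions that the space is regular and the group reductive, allow any number of relative invariants, and determine the form of the constant (Theorems \ref{A} and \ref{B}). Denef and Gyoja \cite{DG} expressed the untwisted sums through the $b$-function when the characteristic is sufficiently large. We show that their formulas hold at every prime not dividing the leading coefficient of the $b$-function (Theorem \ref{C}). The method is to transform the graph of the invariants, and so to treat all characters together. The result is a simple perverse sheaf with no tame monodromy at infinity, which the classification of Gabber and Loeser \cite{GL} identifies. The constants are then found with the phase function of \cite{KP}.

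\section{Preliminaries and statement of the results}

Let $k_0$ be a field with $q$ elements and characteristic $p$, and $k$ its algebraic closure. Sheaves are constructible $\Ql$-complexes, $l\ne p$, and all functors are derived. We write $B(\varphi)$ for $\varphi^*B$, and $\tr_B$ for the trace function of a sheaf over $k_0$. Fix a non-trivial additive character $\psi$ of $k_0$, with Artin--Schreier sheaf $L_\psi$. A multiplicative character $\mu$ is a continuous character of $\hat\Z(1)(k)$, and $L_\mu$ is its Kummer sheaf. For a character $\mu$ of $k_0^*$ put $g(\mu)=-\sum_u\mu(u)\psi(u)$.

For a vector space $V$ of dimension $n$ we use the Fourier--Deligne transform $\FF(B)=p_{2!}(p_1^*B\otimes L_\psi(\lan x,y\ran))[n]$, also relative to a base. It is an equivalence preserving perversity, it is unchanged if $p_{2!}$ is replaced by $p_{2*}$, and it commutes with both direct images on the base \cite{L}.

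Let $T=\G_m^r$. For $\tau\in T$, a character $\chi=(\chi_1,\dots,\chi_r)$ and $a\in\Z^r$ we write $\tau^a=\prod\tau_i^{a_i}$ and $\chi^a=\prod\chi_i^{a_i}$. Vectors in $\Z^r$ are also viewed as cocharacters of $T$.

\begin{defi}
A \emph{Gauss datum} is a finite multiset of pairs $(e_\nu,\la_\nu)$, $\nu=1,\dots,N$, with $e_\nu\in\Z^r$ primitive and $\la_\nu$ a multiplicative character. It is \emph{positive} if all $e_\nu\in\Z_{\ge0}^r$. It is \emph{reduced} if it never contains both $(e,\la)$ and $(-e,\la^{-1})$.
\end{defi}

For $u\in\G_m^N$ put $u^e=\prod e_\nu(u_\nu)\in T$, and let
\begin{gather*}
\HH=(u\mapsto u^e)_!\big(L_\la(u)\otimes L_\psi(u_1+\dots+u_N)\big)[N],\\
C(\chi)=R\Gamma_c(T,\HH\otimes L_\chi),\qquad C^*(\chi)=R\Gamma(T,\HH\otimes L_\chi).
\end{gather*}
For positive data with trivial $\la_\nu$, the $\HH$ are the $\gamma$-sheaves of Braverman and Kazhdan \cite{BK}. We call the datum defined over $k_0$ if it is stable under $(e,\la)\mapsto(e,\la^q)$. Letting Frobenius permute the coordinates accordingly makes $k^N$ into an \'etale $k_0$-algebra $A$, and $\la$ into a character of $A^*$. For a character $\chi$ of $T(k_0)$, Frobenius acts on the line $C(\chi)$ by
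$$\bg(\chi)=(-1)^N\sum_{u\in A^*}\la(u)\chi(u^e)\psi(\Tr u).$$
This is $\prod_\nu g(\la_\nu\chi^{e_\nu})$ when the $\la_\nu$ are characters of $k_0^*$.

Let a connected linear algebraic group $G$ act linearly on $V$. Let $f=(f_1,\dots,f_r)$ be non-constant polynomial relative invariants on $V$, and $f^\vee=(f_1^\vee,\dots,f_r^\vee)$ rational relative invariants on $V^\vee$ with the inverse characters. Let $j:\Om\to V$ and $j^\vee:\Om^\vee\to V^\vee$ be the open sets on which $f$ and $f^\vee$ are morphisms to $T$. We speak of the \emph{polynomial case} if the $f_i^\vee$ are polynomials.

Let $P$ be a simple $G$-equivariant perverse sheaf on $\Om$, and put $P_\chi=P\otimes L_\chi(f)$. Let $\Sigma$ be the set of $y\in\Om^\vee$ such that $\FF(j_!P_\chi)_y\ne0$ for some $\chi$. Consider the condition
\begin{equation}\tag{$*$}
\text{$\Sigma$ contains a $G$-orbit which is dense in it.}
\end{equation}
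It holds if $\Sigma$ meets an open orbit. It also holds if $\Sigma\neq\emptyset$ and $\Om^\vee$ has finitely many orbits, because $\Sigma$ is irreducible (see the proof of Theorem \ref{A}).

\begin{thm}\label{A}
Assume $(*)$. There are a simple equivariant perverse sheaf $Q$ on $\Om^\vee$, a point $c\in T(k)$ and a positive Gauss datum such that, with $Q_\chi=Q\otimes L_\chi(c/f^\vee)$, the following holds for every $\chi$.

\noindent(a) One has $j^{\vee*}\FF(j_!P_\chi)\simeq Q_\chi\otimes C(\chi)$.

\noindent(b) In the polynomial case
$$\FF(j_!P_\chi)\simeq j^\vee_*Q_\chi\otimes C(\chi),\qquad
\FF(j_*P_\chi)\simeq j^\vee_!Q_\chi\otimes C^*(\chi).$$

\noindent(c) In the polynomial case $j_!P_\chi$ is simple if and only if $\la_\nu\chi^{e_\nu}\ne1$ for all $\nu$.

If $G,V,f,f^\vee,P$ are defined over $k_0$, then so are $Q$, $c$ and the datum. The isomorphisms then commute with Frobenius over every finite field over which $\chi$ is defined.
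\end{thm}

In the polynomial case, inverting the second isomorphism in (b) gives
\begin{equation}\label{inverse}
\sum_{y\in\Om^\vee(k_0)}\tr_Q(y)\,\chi\Big(\frac c{f^\vee(y)}\Big)\psi(-\lan x,y\ran)
=(-1)^nq^{n-N}\,\overline{\bg}(\chi)\tr_P(x)\chi(f(x))
\end{equation}
for $x\in\Om(k_0)$. Here $\overline\bg(\chi)$ is $\bg(\chi)$ with $\la,\chi,\psi$ inverted.

To make $Q$ and $c$ explicit, suppose that $V^\vee$ has an open orbit $U^\vee$ and that $f_i$ is homogeneous of degree $d_i$. Choose $a\in\Z_{>0}^r$ and put
$$h=f^a,\quad h^\vee=(f^\vee)^a,\quad d=\deg h,\quad F=\grad\log h,\quad F^\vee=\grad\log h^\vee.$$
We write $x_y=F^\vee(y)$ and assume that
\begin{equation}\tag{N}
x_y\in\Om\ \text{ and }\ F(x_y)\in\Om^\vee\quad\text{for }y\in U^\vee.
\end{equation}
The first half says that the constant $b_0=h(x_y)h^\vee(y)$ is non-zero. In the polynomial case it implies the second half (Lemma \ref{geom}). Let $X=F^\vee(U^\vee)$. This is an orbit, of dimension $m$, say; the regular case is $m=n$. Following \cite{KP}, consider on $\Om\times\G_m^d$ the function
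$$R_y(x,t)=\lan x,y\ran-t_1-\dots-t_d-\frac{h(x)}{h(x_y)\,t_1\cdots t_d}.$$
Its restriction to $X\times\G_m^d$ has a non-degenerate critical point $(x_y,1,\dots,1)$, with critical value $-1$ (Lemma \ref{geom}). Let $\phi_y$ be its quadratic part there.

The lines $H_c^{m+d}(L_\psi(\phi_y))$ form a local system on $U^\vee$. Geometrically it is the sheaf $\eps$, with $\eps^{\otimes2}$ trivial, given by the discriminant of $\phi_y$ (the Arf invariant if $p=2$). Its trace function is
$$\gamma(\phi_y)=(-1)^{m+d}\sum_v\psi(\phi_y(v)),$$
a fourth root of unity times $q^{(m+d)/2}$. Given a positive datum, put $u_0=(\lan e_\nu,a\ran)_\nu\in A$. Let $\phi_0$ be the form $\phi_y$ for $V=A$, $f(u)=u^e$, $f^\vee(v)=v^e$ and $y=\Tr$; in that case $x_y=u_0$.

\begin{thm}\label{B}
Assume \textup{(N)}. Let $\EE$ be an irreducible equivariant local system on $X$, and $P$ the Goresky--MacPherson extension of $\EE[m]$ to $\Om$. Then $(*)$ holds, and moreover:

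\noindent(a) $Q|_{U^\vee}\simeq(F^{\vee*}\EE\otimes\eps)[n]$ geometrically, and $\sum_\nu e_\nu=(d_1,\dots,d_r)$. The integers $\lan e_\nu,a\ran$ are prime to $p$, and $c=f(x_y)f^\vee(y)/u_0^e$.

\noindent(b) If everything is defined over $k_0$, then for all $y\in U^\vee(k_0)$ and all characters $\chi$ of $T(k_0)$
\begin{equation}\label{main}
\sum_{x\in\Om(k_0)}\tr_P(x)\chi(f(x))\psi(\lan x,y\ran)
=\frac{\tr_\EE(x_y)\,\gamma(\phi_y)}{\la(u_0)\,\gamma(\phi_0)}\;
\chi\Big(\frac{f(x_y)}{u_0^e}\Big)\,\bg(\chi).
\end{equation}

\noindent(c) In the polynomial case $Y=F^\vee(\Om^\vee)$ is smooth and closed in $\Om$, and $\Om^\vee\to Y$ is a vector bundle. If $\EE$ extends to a local system on $Y$, then \textup{(a)} and \textup{(b)} hold on all of $\Om^\vee$. If $G$ is reductive, every irreducible equivariant local system on $\Om^\vee$ is $F^{\vee*}\EE\otimes\eps$ for such an $\EE$.
\end{thm}

\begin{rems}
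1. The setting of \cite{KP} is the polynomial case with $r=a=1$, $G$ reductive and $X=\Om$. There the whole transform is identified for all but finitely many $\chi$. The constant found there is a number of weight $0$ times Gauss sums of the two kinds $g(\chi\la)$ and $g(\chi^{-1}\mu)$. The authors ask whether the second kind is absent and the number is a root of unity. Both follow from \eqref{main}. For $r=a=1$ and $A$ split, $\phi_0$ vanishes on the subspace $u=t$, so $\gamma(\phi_0)=q^d$.

2. Let $G$ be reductive, and suppose that in (c) the $f_i^\vee$ are all the irreducible relative invariants. Then $\Om^\vee\setminus U^\vee$ has codimension at least $2$. By purity, the local system of any representation of the component group of a generic stabilizer extends to $\Om^\vee$. So \eqref{inverse} evaluates the sums twisted by all these representations, whether or not $V^\vee$ is regular.

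3. For reductive groups over $\mathbb C$, the vector bundle in Theorem \ref{B}(c) and the untwisted form of Theorem \ref{A}(b) are due to Gyoja \cite{Gy}. The vectors $e_\nu$ play the role of the linear forms in Sato's structure theorem for $b$-functions of several variables \cite{S}.

4. Condition (N) cannot be omitted from Theorem \ref{B}: for $f=x^p$ on $\A^1$ one has $N=1$. When (N) fails we do not determine $Q$. For general $\EE$ we have no closed formula for the $\la_\nu$.
\end{rems}

For the untwisted sums the $\la_\nu$ can be determined. Let $V$ be a prehomogeneous space of a reductive group over a number field $K$, not necessarily regular. Let $f,f^\vee$ be polynomial relative invariants of degree $d$ with inverse characters, so that $r=1$, and take $a=1$. The $b$-function is defined by
$$f(\partial)(f^\vee)^{s+1}=b(s)(f^\vee)^s,\qquad b(s)=b_0\prod_{\nu=1}^d(s+\alpha_\nu).$$
Here $b_0\neq0$ is the constant introduced above, the $\alpha_\nu$ are rational, and the multiset $\exp(2\pi i\alpha_\nu)$ is Galois stable. The variety $Y$ is the closed orbit in $\Om$. See \cite{Gy,DG}. If the $\alpha_\nu$ are $p$-integral, this multiset defines a multiset of multiplicative characters $\theta_1,\dots,\theta_d$: a character of order $M$ occurs as often as a primitive $M$-th root of unity does.

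\begin{thm}\label{C}
Let $\pp$ be a prime of $K$ above $p$, with local ring $\OO$. Choose an $\OO$-lattice in $V$ for which $f$ and $f^\vee$ are integral, and assume $b_0\in\OO^*$. Then the $\alpha_\nu$ are $p$-integral. Modulo $\pp$, let $\EE$ be the constant sheaf or $\eps$ on $Y$. Then Theorem \textup{\ref{A}(a)--(c)} and the identities \eqref{inverse}, \eqref{main} hold on all of $\Om$ and $\Om^\vee$, with $c=b_0$, $Q\simeq(F^{\vee*}\EE\otimes\eps)[n]$ and
$$\{\la_1,\dots,\la_N\}=\{\theta_1,\dots,\theta_d\}.$$
\end{thm}

No group action on the reduction is assumed. For constant $\EE$, \eqref{main} evaluates the sum of $\chi(f)\psi$ over the closed orbit. For $\EE=\eps$, \eqref{inverse} evaluates the sum of $\chi(f^\vee)\psi$ over $\Om^\vee$ and shows that it vanishes for $x\in\Om\setminus Y$. These are the sums treated in \cite[Theorems A1, A2, B]{DG} for large $p$.

\section{Auxiliary results}

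We use the following known facts.

\smallskip\noindent
(K) (\cite[8.4, 8.5, 8.9]{K2}.) Let $r=1$, and take a datum with $n_+$ pairs $(1,\la)$ and $n_-$ pairs $(-1,\la')$. The translates of $\HH$ are perverse, and are called hypergeometric of type $(n_+,n_-)$. The tame part of the local monodromy has the characters $\la$ at $0$ and the characters $\la'^{-1}$ at $\infty$. There is a wild part at $\infty$ only if $n_+>n_-$; it then has rank $n_+-n_-$ and slope $1/(n_+-n_-)$. The same holds symmetrically at $0$. We call the sheaves of type $(n_+,0)$ Kloosterman sheaves. For $M>0$, the direct image of $L_\la\otimes L_\psi[1]$ under $u\mapsto u^M$ is a Kloosterman sheaf whose characters are the distinct solutions of $\mu^M=\la$. A simple perverse sheaf on $\G_m$ of Euler characteristic $0$ is some $L_\mu[1]$, and one of Euler characteristic $1$ is hypergeometric.

\smallskip\noindent
(GL) (\cite[2.3.1, 3.4, 5.1.1, 8.2, 8.6.1]{GL}.) For a sheaf $B$ on $S\times\G_m$, the two direct images of $B\otimes L_\mu$ on $S$ coincide for all but finitely many $\mu$. A sheaf $B$ on $T$ is zero if all $R\Gamma_c(T,B\otimes L_\chi)$ vanish. The Euler characteristic of a perverse sheaf on $T$ is non-negative and is unchanged by twisting with $L_\chi$. A simple one of Euler characteristic $0$, called negligible, is a twist by some $L_\chi$ of a pull-back from a quotient $T/e(\G_m)$. If $M$ is simple of Euler characteristic $1$, there are a unique $c$ and a unique reduced datum such that $M$ and $\HH(\tau/c)$ have the same class in the Grothendieck group modulo negligible sheaves.

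\smallskip
In the first three lemmas there is no group. We let $f$ be any tuple of non-zero polynomials and $P$ any simple perverse sheaf on $\Om$, and put
$$\KK=\FF\big((\id,f)_*P\big),$$
a sheaf on $V^\vee\times T$. Let $\pr$ be the projection to $V^\vee$.

\begin{lem}\label{graph}
The sheaf $\KK$ is simple perverse, and
$$\FF(j_!P_\chi)=\pr_!(\KK\otimes L_\chi),\qquad\FF(j_*P_\chi)=\pr_*(\KK\otimes L_\chi).$$
For non-zero $a\in\Z_{\ge0}^r$, the sheaf $\KK^a_\chi=(\id\times\tau^a)_!(\KK\otimes L_\chi)$ on $V^\vee\times\G_m$ is perverse. Its $!$- and $*$-extensions across $V^\vee\times\{\infty\}$ coincide.
\end{lem}

\begin{proof}
The first assertions hold because $(\id,f):\Om\to V\times T$ is a closed embedding. Let $P'$ be the extension by zero of $P_\chi$ to $\{f^a\ne0\}$. It is perverse, since the embedding is affine, and $\KK^a_\chi=\FF((\id,f^a)_*P')$. As $f^a$ is a polynomial, its graph is closed in $V\times(\PP^1\setminus\{0\})$. So the two extensions coincide before applying $\FF$, and $\FF$ commutes with both.
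\end{proof}

\begin{lem}\label{gamma}
\textup{(a)} For a positive datum, $\HH$ is simple perverse. Its Verdier dual is the sheaf attached to $(e,\la^{-1},\psi^{-1})$, with Tate twist $(N)$.

\noindent\textup{(b)} Let $M$ be a simple perverse sheaf on $T$ of Euler characteristic at most $1$. Suppose that for all $i$ and $\chi$ the sheaf $M_{i,\chi}=\tau_{i!}(M\otimes L_\chi)$ is perverse and totally wild at $\infty$. Then $M\simeq\HH(\tau/c)$ for a unique $c$ and a unique positive datum.
\end{lem}

\begin{proof}
(a) We argue as in \cite{BK}. Take $V=\A^N$, $f(u)=u^e$ and $P=L_\la[N]$; we call this the \emph{model}. Rescaling the coordinates gives
\begin{equation}\label{model}
\KK\simeq L_\la(v)^{-1}[N]\otimes\HH(\tau v^e)\quad\text{for }(v,\tau)\in\G_m^N\times T.
\end{equation}
Both claims follow from Lemma \ref{graph} and the compatibility of $\FF$ with duality.

(b) If $M$ were negligible, each $M_{1,\chi}$ would be an extension of Kummer sheaves, hence zero. This would force $M=0$. So (GL) provides $c$ and a reduced datum. By (a), it is enough to prove that this datum is positive.

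For a perverse sheaf on $\G_m$, let $\delta$ be the multiplicity of the trivial character in its local monodromy at $0$, minus that at $\infty$. Extend $\delta$ to the Grothendieck group. It vanishes on $\tau_{i!}(B\otimes L_\chi)$ for every negligible $B$. Indeed, let $B$ come from $T/e(\G_m)$. If the $i$-th coordinate of $e$ is non-zero, this direct image has lisse tame cohomology sheaves. Otherwise $\tau_i$ factors through $T/e(\G_m)$, and the direct image has class zero. So we may compute with $\HH$ in place of $M$, and (K) gives
$$0\le\delta(M_{i,\chi})=\sum_{\nu:\ \la_\nu\chi^{e_\nu}=1}\operatorname{sign}(e_{\nu i}).$$
Fix $\nu$. There is a $\chi$ with $\la_\nu\chi^{e_\nu}=1$ which satisfies this equation for no different pair of the datum. In fact, on the coset of solutions, a pair with vector $\pm e_\nu$ is excluded because the datum is reduced, and any other pair cuts out at most a coset of infinite index. For this $\chi$ the inequality says that $e_{\nu i}\ge0$.
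\end{proof}

\begin{lem}\label{boundary}
Let $r=1$, let $f^\vee$ be a polynomial and $\Om^\vee=\{f^\vee\ne0\}$. Suppose that the restriction $\KK^\circ$ of $\KK$ to $\Om^\vee\times\G_m$ is $Q(y)\otimes M(\tau f^\vee(y))$, where $Q$ and $M$ are non-zero perverse sheaves and $M$ is tame at $0$. Then $\FF(j_*P)$ is the $!$-extension, and $\FF(j_!P)$ the $*$-extension, of its restriction to $\Om^\vee$.
\end{lem}

\begin{proof}
By duality it suffices to show that $\FF(j_*P)_y=0$ when $f^\vee(y)=0$. Let $\kappa$ be the embedding $V^\vee\times\G_m\to V^\vee\times\A^1$, and put
$$E(B)=R\Gamma_c(\{y\}\times\A^1,\kappa_*B).$$
By Lemma \ref{graph} and proper base change, $\FF(j_*P)_y=E(\KK)$. Note that $E(B'\boxtimes L_\mu)=0$ for all $B'$ and $\mu$, since the extension of $L_\mu$ by $*$ at $0$ and by $!$ at $\infty$ has no cohomology.

Let $J$ be the embedding of $\Om^\vee\times\G_m$ in $V^\vee\times\G_m$, and $I$ the embedding of its complement. As $\KK$ is simple, there is an exact sequence
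$$0\to I_*\,{}^pH^{-1}I^*J_*\KK^\circ\to J_!\KK^\circ\to\KK\to0.$$
The function $\tau f^\vee$ vanishes on the image of $I$ and at the point $(y,0)$. Hence $I^*J_*\KK^\circ$ and the stalk of $\kappa_*J_!\KK^\circ$ at $(y,0)$ depend only on the restriction of $M$ to the punctured henselization at $0$. There $M$ is an iterated extension of sheaves $L_\mu[1]$, and $L_\mu(\tau f^\vee)=L_\mu(f^\vee)\boxtimes L_\mu$.

It follows that $I^*J_*\KK^\circ$ is an iterated extension of complexes $B'\boxtimes L_\mu$. The simple constituents of its perverse cohomology have the same form, so $E$ kills the first term of the sequence. By the K\"unneth formula it also follows that $\kappa_*J_!\KK^\circ$ has zero stalk at $(y,0)$. This sheaf vanishes on $\{y\}\times\G_m$ too, so $E$ kills the second term. Thus $E(\KK)=0$.
\end{proof}

The next lemma is valid in every characteristic, including zero. We use the notation preceding Theorem \ref{B}.

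\begin{lem}\label{geom}
Under \textup{(N)}, the map $\iota(y)=(x_y,\,y-F(x_y))$ is an open embedding of $U^\vee$ into the conormal bundle $T^*_XV$. The point $(x_y,1,\dots,1)$ is a non-degenerate critical point of $R_y$ on $X\times\G_m^d$, with value $-1$.

In the polynomial case $b_0\neq0$ implies \textup{(N)}. Then $Y$ is smooth and closed in $\Om$, the map $\iota$ extends to an isomorphism $\Om^\vee\to T_Y^*V$, and the assertion about $R_y$ holds on $Y\times\G_m^d$ for all $y\in\Om^\vee$.
\end{lem}

\begin{proof}
Relative invariants on $V^\vee$ are homogeneous, so $F$ and $F^\vee$ are homogeneous of degree $-1$. Put $x=x_y$ and $\pi(y)=F(x)$. Let $S=dF(x)$ and $S^\vee=dF^\vee(y)$, which are symmetric. Homogeneity gives $Sx=-\pi(y)$ and $S^\vee y=-x$. Differentiating $h(x_y)h^\vee(y)=b_0$ gives $S^\vee\pi(y)=-x$. Hence
$$S^\vee Sx=x,\qquad S^\vee(y-\pi(y))=0.$$

Consider the equivariant maps $\pi_t=t\cdot\id+(1-t)\pi$. For generic $t$ they preserve $U^\vee$, so $h^\vee\circ\pi_t$ is a non-zero constant multiple of $h^\vee$. Taking logarithmic derivatives, we get
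$$\big(t+(1-t)S^\vee S\big)F^\vee(\pi_ty)=x.$$
The operator on the left fixes $x$ and is invertible for generic $t$. Therefore $F^\vee(\pi_ty)=F^\vee(y)$, and consequently $h^\vee(\pi_ty)=h^\vee(y)$. In the polynomial case the last identity specializes to $t=0$, which proves the second half of (N). In either case we may now put $t=0$ in both identities. Thus
\begin{equation}\label{ident}
h(F^\vee y)\,h^\vee(y)=b_0,\qquad h^\vee(FF^\vee y)=h^\vee(y),\qquad F^\vee FF^\vee=F^\vee.
\end{equation}

So $F$ is a section of $F^\vee$ over $X$. Hence, for generic $y$, the image of $S^\vee$ is $T_xX$ and its kernel is $(T_xX)^\perp$. Therefore $\iota$ takes values in $T_X^*V$. It has the left inverse $\sigma(x,\xi)=F(x)+\xi$, and both varieties are smooth and irreducible of dimension $n$. So $\iota$ is an isomorphism onto $\sigma^{-1}(U^\vee)$.

In the polynomial case \eqref{ident} holds on all of $\Om^\vee$. It shows that
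\begin{equation}\label{Y}
Y=\{x\in\Om:\ h^\vee(Fx)h(x)=b_0,\ F^\vee Fx=x\}
\end{equation}
and that $Y$ is a retract of $\Om^\vee$, hence smooth. By density, $\iota$ maps $\Om^\vee$ to $T^*_YV$, and $h^\vee(\sigma(x,\xi))h(x)=b_0$ on $T^*_YV$. So $\iota$ and $\sigma$ are mutually inverse. Observe that this conclusion uses only \eqref{ident} and not the group.

Finally put $s=h(x)/(h(x_y)t_1\cdots t_d)$. The critical scheme of $R_y$ is given by $t_1=\dots=t_d=s$ and $y/s-F(x)\perp T_xX$. By what we have proved, the second condition means $x=F^\vee(y/s)=sx_y$. The definition of $s$ then gives $s=1$. So the critical scheme is a reduced point. Since $\lan x_y,y\ran=d$, the critical value is $-1$.
\end{proof}

\begin{lem}\label{red}
In the polynomial case, assume \textup{(N)} and let $G$ be reductive. Then every equivariant local system $\VV$ on $\Om^\vee$ is a pull-back from $Y$.
\end{lem}

\begin{proof}
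The local systems $\VV$ and $\pi^*\VV$ agree on the zero section $F(Y)$. Both are equivariant, so both become constant on a connected finite \'etale cover $\Om'\to\Om^\vee$ on which $G$ acts with a dense orbit. The variety $\Om'$ is affine and has no non-constant invariant functions. By geometric reductivity, any two non-empty closed $G$-stable subsets of it meet. So the preimage of $F(Y)$ is connected, and the isomorphism over $F(Y)$ extends to $\Om^\vee$.
\end{proof}

\section{Computation}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{graph} and (GL), $\Sigma$ is the set of $y\in\Om^\vee$ over which $\KK$ is non-zero. In particular it is irreducible. Let $O$ be its dense orbit. After the substitution $(y,\tau)\mapsto(y,\tau f^\vee(y))$, the group acts trivially on the factor $T$ of $O\times T$. A simple equivariant perverse sheaf on $O\times T$ is then the external product of an irreducible equivariant local system, suitably shifted, and a simple perverse sheaf $M$ on $T$. Since $\KK$ is simple, passing to Goresky--MacPherson extensions gives
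\begin{equation}\label{product}
\KK|_{\Om^\vee\times T}\simeq Q(y)\otimes M(\tau f^\vee(y))
\end{equation}
with $Q$ simple and equivariant.

Apply the first statement of (GL) to the graphs of $f_1,\dots,f_r$ in turn. This gives a $\chi$ with $j_!P_\chi=j_*P_\chi$, so that $j_!P_\chi$ is simple. The restriction of its transform to $\Om^\vee$ is $Q\otimes L_\chi(f^\vee)^{-1}\otimes R\Gamma_c(T,M\otimes L_\chi)$. Hence $M$ has Euler characteristic at most $1$. Lemma \ref{graph}, with $a$ a basis vector, shows that each $M_{i,\chi}$ is perverse and that all its Kummer twists have no inertia invariants at $\infty$. So it is totally wild there. By Lemma \ref{gamma}, $M\simeq\HH(\tau/c)$ for a positive datum, and (a) follows.

If everything is defined over $k_0$, uniqueness shows that $c$ and the datum are defined over $k_0$. Since $M$ is simple, \eqref{product} determines a Frobenius structure on $Q$. All the isomorphisms in the theorem are obtained functorially from \eqref{product}, so they commute with Frobenius.

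Now consider the polynomial case, and take $a=(1,\dots,1)$. Then $\KK^a_\chi$ is the sheaf $\KK$ attached to the single polynomial $f^a$ and to $P_\chi$. Over $\Om^\vee$ it has the form required in Lemma \ref{boundary}, with $M'=(\tau^a)_!(M\otimes L_\chi)$ in place of $M$. By (K), $M'$ is a Kloosterman sheaf, hence tame at $0$. This proves (b). Formula \eqref{inverse} follows by Fourier inversion, the line $C^*(\chi)^{-1}$ being computed from Lemma \ref{gamma}(a).

For (c), let $\varphi$ be the transform of the canonical map $j_!P_\chi\to j_*P_\chi$. By (b), it is a map from $j^\vee_*Q_\chi$ to $j_!^\vee Q_\chi$, up to constant lines. Over $\Om^\vee$ it is given by the map of lines $H^0_c(\G_m,M')\to H^0(\G_m,M')$. This map is non-zero exactly when the trivial character does not occur in $M'$ at $0$, that is, when all $\la_\nu\chi^{e_\nu}\ne1$.

If it is non-zero, both composites of $\varphi$ with $j^\vee_!Q_\chi\to j^\vee_*Q_\chi$ are isomorphisms, since they are so over $\Om^\vee$. Then $\varphi$ is an isomorphism and $j_!P_\chi$ is simple. Conversely, if $j_!P_\chi$ is simple, then $\varphi$ is injective, hence non-zero over $\Om^\vee$.
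\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that everything is defined over $k_0$. Fix $y\in U^\vee(k_0)$, with stabilizer $H$.

\emph{Step 1: stationary phase.} Let $D=R_{y!}(P\boxtimes\Ql[d])$, a sheaf on $\A^1$. Let $\hat D$ be the sheaf on $\G_m$ with stalks
$$\hat D_z=R\Gamma_c(\Om\times\G_m^d,\,P\otimes L_\psi(zR_y))[d].$$
Up to a shift it is the Fourier transform of $D$. Compactify $R_y$ by the closure of its graph in $\PP(V\oplus k^{d+1})\times\A^1$, on which $H$ acts. The critical point of Lemma \ref{geom} is isolated in the support of the vanishing cycles. So its stalk is an $H$-stable direct summand of the vanishing cycles of $D$ at $-1$.

In suitable \'etale coordinates over $k_0$, the function $R_y+1$ on $X\times\G_m^d$ equals $\phi_y$ (Morse lemma, \cite[XV]{D}). By Laumon's stationary phase principle \cite[2.3, 2.4]{L}, the local Fourier transform of the vanishing cycles at $-1$, twisted by $L_\psi(-z)$, is a direct summand of $\hat D$ at $\infty$. Applying the same principle to $\phi_y$ identifies the contribution of our point as
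\begin{equation}\label{summand}
L_\psi(-z)\otimes\EE_{x_y}\otimes H_c^{m+d}(L_\psi(z\phi_y)).
\end{equation}
The last factor is tame of rank one. This summand is stable under $H$ and Frobenius.

On the other hand, the substitution $t\mapsto t/z$ gives
\begin{equation}\label{Dhat}
\hat D_z=R\Gamma_c\Big(T\times\G_m^d,\ \KK_{zy,\tau}\otimes
L_\psi\Big(-\sum t_i-\frac{z^{d+1}\tau^a}{h(x_y)\,t_1\cdots t_d}\Big)\Big)[d-n].
\end{equation}
Since $\hat D\ne0$, the sheaf $\KK$ is non-zero over some point $zy$. Thus $(*)$ holds, with dense orbit $U^\vee$.

\emph{Step 2: comparison.} By \eqref{product},
\begin{equation}\label{line}
\KK_{zy,\tau}[-n]=\VV_z\otimes\HH(\tau f^\vee(zy)/c),
\end{equation}
where $\VV_z$ is the fibre of $Q[-n]$ at $zy$. The local system $\VV$ on $\G_m$ is tame. Indeed, the stabilizer of $k^*y$ acts transitively on $k^*y$, so one of its cocharacters acts by a non-zero power of $z$, and this power trivializes $\VV$. Substituting \eqref{line} into \eqref{Dhat}, we get $\hat D_z=\VV_z\otimes W_{c^az/b_0}$, where
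$$W_z=R\Gamma_c\Big(T\times\G_m^d,\ \HH(\tau)\otimes L_\psi\Big(-\sum t_i-\frac{z\tau^a}{t_1\cdots t_d}\Big)\Big)[d].$$
By (K), $W[1]$ is hypergeometric of type $(d+1,N_a)$, where $N_a$ is the sum of the prime-to-$p$ parts of the integers $\lan e_\nu,a\ran$. The summand \eqref{summand} has slope $1$ at $\infty$. Hence $N_a=d$, and the wild part of $W$ at $\infty$ has rank one. Comparison with \eqref{summand} shows that this wild part is $L_\psi(-\beta z)\otimes W'$, with $W'$ tame and
\begin{equation}\label{beta}
\beta c^a=b_0.
\end{equation}
Tame representations of the Galois group of $k_0((1/z))$ extend uniquely to tame local systems on $\G_m$, compatibly with tensor products. Let $w$ be the fibre of the extension of $W'$ at $1/\beta$. Evaluating at $z=1$, we obtain an inclusion
\begin{equation}\label{incl}
\EE_{x_y}\otimes H_c^{m+d}(L_\psi(\phi_y))\subset\VV_1\otimes w,
\end{equation}
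compatible with $H$ and Frobenius. Note that $\beta$ and $w$ depend only on the datum, $a$ and $d$. Since $H$ acts irreducibly on $\VV_1$, the inclusion is an equality.

\emph{Step 3: varying $a$.} Replacing $a$ by a positive integer vector $a'\equiv a\pmod p$ does not change $F$ or $F^\vee$. So Step 2 gives
$$\sum_\nu|\lan e_\nu,a'\ran|_p\,\lan e_\nu,a'\ran=\sum_i d_ia_i'$$
for all such $a'$. The absolute values are constant on a $p$-adic neighbourhood of each $a'$, and the positive integer vectors in that neighbourhood span $\mathbb Q^r$. Hence
$$\sum_\nu|\lan e_\nu,a'\ran|_p\,e_\nu=(d_1,\dots,d_r).$$
By continuity this holds for all $a'\in a+p\Z_p^r$.

Suppose that $p$ divides $\lan e_\nu,a\ran$. Since $e_\nu$ is primitive, the hyperplane $\lan e_\nu,\cdot\ran=0$ meets $a+p\Z_p^r$, and it does so at a point lying on none of the other hyperplanes. Near that point the terms with vector $e_\nu$ vary while the others are constant, a contradiction. So all $\lan e_\nu,a\ran$ are prime to $p$, and $\sum e_\nu=(d_1,\dots,d_r)$.

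\emph{Step 4: the constants.} By Step 3, the model of Lemma \ref{gamma}, with $f^\vee(v)=v^e$, satisfies (N) with the same $a$ and $d$. Steps 1 and 2 apply to it at $y=\Tr$. Here \eqref{model} replaces \eqref{line}, so that $c=1$ and $\VV_1$ is trivial, and \eqref{incl} is an equality because both sides are lines. We conclude that $\beta=(u_0^e)^a$ and that Frobenius acts on $w$ by $\la(u_0)\gamma(\phi_0)$.

Now \eqref{beta} says that $\eta=f(x_y)f^\vee(y)/(cu_0^e)\in T(k)$ satisfies $\eta^a=1$. The same holds for every $a'$ as in Step 3. Thus all coordinates of $\eta$ are $p$-th roots of unity, and $\eta=1$. From \eqref{incl} we get
$$(-1)^n\tr_Q(y)=\frac{\tr_\EE(x_y)\gamma(\phi_y)}{\la(u_0)\gamma(\phi_0)}.$$
Together with Theorem \ref{A}(a), this is \eqref{main}. It holds over all finite extensions of $k_0$, so Chebotarev's theorem identifies $Q|_{U^\vee}$ as in (a).

In the polynomial case $\phi_y$ is non-degenerate on all of $\Om^\vee$, by Lemma \ref{geom}. If $\EE$ extends to $Y$, the local system just found on $U^\vee$ therefore extends to $\Om^\vee$. Since $Q$ is simple, it is this extension shifted by $[n]$. The rest of (c) is contained in Lemmas \ref{geom} and \ref{red}.
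\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We need three more published results.

First, consider almost all primes of $K$, and finite extensions of the residue field over which the $\theta_\nu$ are defined. By \cite[Theorems A1 and B]{DG} and the Hasse--Davenport product formula, one has
\begin{align*}
\sum_{x\in Y}\chi(f(x))\psi(\lan x,y\ran)&\ \sim\ \chi(b_0/f^\vee(y))\prod_\nu g(\chi\theta_\nu)&&(y\in\Om^\vee),\\
\sum_{y\in\Om^\vee}\chi(f^\vee(y))\psi(\lan x,y\ran)&\ \sim\ \chi(b_0/f(x))\prod_\nu g(\chi\theta_\nu)&&(x\in Y),
\end{align*}
where $\sim$ denotes equality up to a non-zero factor independent of $\chi$.

Second, for distinct characters $\mu_i$ the normalized Gauss sums $g(\chi\mu_i)$ become jointly equidistributed as the field grows \cite[Theorem 9.5]{K1}. So if $\prod g(\chi\la_\nu)\sim\prod g(\chi\theta_\nu)$ over all large fields, for $\chi$ outside a fixed finite set, the two multisets coincide.

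Third, let $K$ contain the $M$-th roots of unity. Consider a monomial in Gauss sums of powers of the $M$-th power residue symbol, such that the corresponding product of characters is trivial. By \cite{W}, it is the Frobenius eigenvalue of one $l$-adic Galois character at all primes not dividing $Ml$.

At almost all primes the reduction is prehomogeneous and Theorem \ref{B} applies. Comparing \eqref{main} and \eqref{inverse} with the first two results, we see that Theorem \ref{C} holds at almost all primes. We now transfer it to $\pp$.

\emph{Step 1: the geometry over $\OO$.} By Gauss's lemma, $b(s)\in\OO[s]$, and $f,f^\vee$ have non-zero reductions. So the $\alpha_\nu$ are $p$-integral. The identities \eqref{ident} hold over $K$, hence over $\OO$. Thus \eqref{Y} defines a retract $Y$ of $\Om^\vee$ over $\OO$, which is smooth over $\OO$. The conclusions of Lemma \ref{geom} for the polynomial case hold on the special fibre, as they use only \eqref{ident}.

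So $\phi_y$ is non-degenerate over $\OO$, and in particular $p\neq2$ if $m+d$ is odd. Its discriminant defines an \'etale double cover of $\Om^\vee$ over $\OO$, which extends $\eps$. This sheaf is a pull-back from $Y$, because it is one over $K$, where $\Om^\vee\to Y$ is a vector bundle in characteristic zero. It is invariant under dilations, since $R_{zy}(x/z,t)=R_y(x,t)$. Thus both choices of $\EE$ are defined over $\OO$ and are invariant under dilations.

\emph{Step 2: a bound for the rank.} On the special fibre put $P=\EE[m]$ and $K_y=\KK_y[-n]=f_!(P\otimes L_\psi(y))$. By Lemma \ref{graph} and generic base change \cite{D2}, there is a dense open set $U^\circ\subset\Om^\vee$ such that, for $y\in U^\circ$, the sheaf $K_y$ is perverse, is totally wild at $\infty$, and equals $f_*(P\otimes L_\psi(y))$. Fix such a $y$, and lift it to a point over $\OO$ after enlarging $K$. The scheme
$$Z=\{x\in Y:\lan x,y\ran=1\}$$
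is smooth over $\OO$, because $Y$ is a smooth cone. Let $\chi$ have finite order prime to $p$, with $\chi^d\ne1$. Write $\mathcal L=\EE\otimes L_\chi(f)$. On a fibre of positive characteristic the hyperplane $\lan x,y\ran=0$ contributes nothing to cohomology, by homogeneity. Its complement in $Y$ is $\G_m\times Z$. Hence
\begin{equation}\label{cone}
R\Gamma_c(Y,\mathcal L\otimes L_\psi(y))\simeq R\Gamma_c(\G_m,L_{\chi^d}\otimes L_\psi)\otimes R\Gamma_c(Z,\mathcal L),
\end{equation}
and likewise without supports, compatibly with the maps forgetting supports.

Using \eqref{cone} at a large prime, we find that $\Theta_\chi=R\Gamma_c(Z_{\overline K},\mathcal L)$ is one-dimensional. Using it at $\pp$ together with (GL), we find that $R\Gamma_c(Z_k,\mathcal L)\to R\Gamma(Z_k,\mathcal L)$ is an isomorphism for all but finitely many $\chi$. Since $Z$ is smooth over $\OO$, this map factors through the specialization maps \cite[XIII]{D}:
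$$R\Gamma_c(Z_k,\mathcal L)\to\Theta_\chi\to R\Gamma(Z_{\overline K},\mathcal L)\to R\Gamma(Z_k,\mathcal L).$$
So $R\Gamma_c(Z_k,\mathcal L)$ is a direct summand of $\Theta_\chi$, compatibly with the decomposition group at $\pp$. Therefore $K_y$ has Euler characteristic at most $1$. By (K), it is zero or a Kloosterman sheaf.

We have $K_{zy}(\tau)=K_y(z^d\tau)$. Step 1 of the proof of Theorem \ref{B} thus shows that $K_y\ne0$. Then \eqref{line} holds with $\VV$ constant of rank one, so \eqref{incl} is again an equality. Steps 2 and 4 of that proof now give $c=b_0$ and formula \eqref{main} at $y$, with some characters $\la_1(y),\dots,\la_d(y)$. In particular $R\Gamma_c(Z_k,\mathcal L)=\Theta_\chi$ for all but finitely many $\chi$.

\emph{Step 3: the characters.} Let $\chi,\chi'$ be two non-exceptional characters. Take $M$ prime to $p$ and divisible by the orders of $\chi,\chi'$ and the $\theta_\nu$, and adjoin the $M$-th roots of unity to $K$. By \eqref{cone}, at almost all primes Frobenius acts on $\Theta_\chi\otimes\Theta_{\chi'}^{-1}$ by
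$$(\chi/\chi')\Big(\frac{b_0}{f^\vee(y)}\Big)\cdot\frac{g(\chi'^d)}{g(\chi^d)}\prod_{\nu=1}^d\frac{g(\chi\theta_\nu)}{g(\chi'\theta_\nu)}.$$
The first factor comes from a Kummer character, which is unramified at $\pp$ because $b_0/f^\vee(y)$ is a unit. The rest comes from one of the Galois characters of \cite{W}. By Chebotarev's theorem, the same expression therefore gives the Frobenius eigenvalue at $\pp$. By Step 2, that eigenvalue is also given by this expression with $\la_\nu(y)$ in place of $\theta_\nu$. Hence $\prod g(\chi\la_\nu(y))\sim\prod g(\chi\theta_\nu)$, and the multisets coincide.

So \eqref{main} holds with the characters $\theta_\nu$ at all points of $U^\circ$, over all finite extensions of the residue field. Let $Q[-n]$ be the rank one local system on $\Om^\vee$ with trace function $\tr_\EE(x_y)\gamma(\phi_y)/\gamma(\phi_0)$. The simple perverse sheaves $\KK|_{\Om^\vee\times\G_m}$ and $Q(y)\otimes\HH(\tau f^\vee(y)/b_0)$ have the same trace functions on $U^\circ\times\G_m$. They are therefore isomorphic \cite[1.1.2]{L}. This is \eqref{product}, with $M=\HH(\tau/b_0)$. From that point on the proof of Theorem \ref{A} does not use the group, and it gives all the remaining assertions.
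\end{proof}

\end{document}
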